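# Bistability is not a post-selection barrier in monitored infinite-range Bose-Hubbard systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of post-selection in monitored infinite-range systems has been estimated from the saturation time of the entanglement. This led to the conclusion that the cost is prohibitive in bistable regimes. We prove that this conclusion fails for driven-dissipative Bose-Hubbard networks under photon counting, including the dimer on which it was partly based. At every time, including the steady state, the trajectory is determined to any fixed accuracy by the photon counts in a final window of length $O(\ln N)$. These counts may be collected in time bins whose width does not depend on the system size $N$. Post-selecting on them requires no simulation and has polynomial overhead. For a mixture of metastable fixed points, both the window and the overhead are independent of $N$. We also prove an explicit area law, valid at critical points, and show that the large-$N$ entanglement is a linear functional of the average state. No Gaussian approximation is assumed.

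## I. Introduction

A continuously observed open system follows a random pure-state trajectory. The entanglement along such trajectories can undergo transitions that are absent from the average state [1,2]. Measuring it requires many copies of one trajectory state, and the probability of repeating a record is in general exponentially small. This is the post-selection problem. Classical simulation of the conditional state can circumvent it [3,4], but then the experiment relies on a computed trajectory.

Infinite-range systems were proposed as a setting where direct post-selection is affordable. Passarelli *et al.* [5] found numerically that the entanglement of a superradiant ensemble saturates in a time $\tau_{\rm sat}\sim\ln N$. They estimated the overhead as exponential in $\tau_{\rm sat}$, hence polynomial in $N$.

Delmonte *et al.* [6] tested this picture on three models. In the bistable Bose-Hubbard dimer they found $\tau_{\rm sat}\sim e^{pN}$ and an entanglement peak growing as $\ln N$. They concluded that bistability prevents any mitigation of the barrier. They also mentioned memory effects as a possible source of savings and left them for future work. A further obstacle is that the time between detections shrinks as $1/N$ [6]. Islam and Iemini [7] found, for collective spins, that lengthening this time also lengthens $\tau_{\rm sat}$.

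The closest analytical results rely on Gaussian states. Barberena and Fisher [8] showed that linear bosons under quadrature measurements have a finite memory time, and that it suffices to post-select on a few estimators. Li *et al.* [9,10] derived semiclassical equations for the trajectory covariances of interacting models. They used them to ease post-selection and to explain why entanglement and dissipative transitions coincide. Their treatment assumes that the state stays Gaussian with bounded fluctuations, and Ref. [10] takes $N\to\infty$ before $t\to\infty$. In a bistable system these limits do not commute.

Here we obtain bounds for the exact interacting dynamics that are uniform in time. They show that the overhead is set by how fast the record determines the state, and that this remains fast when saturation is exponentially slow. The key observation is that the interaction depends only on the intensities, which are what the detectors measure. Once the record is given, what remains is a damped linear system.

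Removing a nonlinearity by means of the measured output is a classical idea in observer design [11]. In quantum optics, related structure appears in the undriven Kerr cavity [12], in feedback against collisional dephasing [13], and in homodyne models with exactly closed moments [14]. We also use a moving basis [15] and Kalman filtering [16,17].

Section II defines the models and the binned records. Section III presents the results, Sec. IV discusses their experimental use, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Infinite-range models and their monitored dynamics

### A. Monitored dynamics

We consider a fixed number $M$ of bosonic modes $\hat a_j$. Each leaks photons at rate $\kappa$ into an ideal counter. We set $\hbar=\kappa=1$ and write $\hat n_j=\hat a_j^\dagger\hat a_j$ and $\hat n=\sum_j\hat n_j$.

Between detections, the state $|\psi\rangle$ evolves with $\hat H-i\hat n/2$ and is renormalized. A detection in cavity $j$ occurs at rate $\langle\hat n_j\rangle$ and applies $\hat a_j$. The number of such detections up to time $t$ is $D_j(t)$. Brackets denote expectation values in one trajectory, and an overline denotes the average over trajectories.

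Let $z$ be a classical variable computed from the record. Suppose that $\dot z=v(z)$ between detections and that $z\to T_jz$ at a detection in cavity $j$. The rules above give, for an operator $\hat X(z,t)$,

$$
\frac{d}{dt}\overline{\langle\hat X\rangle}=\overline{\langle\mathcal G\hat X\rangle},\qquad
\mathcal G\hat X=(\partial_t+v\cdot\nabla_z)\hat X+\mathcal L^\dagger\hat X+\sum_j\hat a_j^\dagger\big[\hat X(T_jz)-\hat X(z)\big]\hat a_j, \tag{1}
$$

where $\mathcal L^\dagger$ is the adjoint Lindbladian. We apply Eq. (1) only to polynomials. This is legitimate because all moments of $\hat n$ are finite (Lemma 1).

### B. Driven-dissipative Bose-Hubbard networks

The Hamiltonian is

$$
\hat H=\sum_{ij}h_{ij}\hat a_i^\dagger\hat a_j+\frac12\sum_{ij}U_{ij}\hat a_i^\dagger\hat a_j^\dagger\hat a_j\hat a_i+\sum_i\big(F_i\hat a_i^\dagger+F_i^*\hat a_i\big), \tag{2}
$$

with $h$ Hermitian and $U$ real and symmetric. The infinite-range limit is $N\to\infty$ with $U=\tilde U/N$ and $F=\sqrt N\tilde F$ [6,18]. The dimer of Ref. [6] has $M=2$, $h_{11}=h_{22}=-\Delta$, $h_{12}=-J$, on-site interactions, and real drives $F_1=-F_2$.

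The mean-field equation is

$$
\dot\alpha_i=b_i(\alpha)=-i(h\alpha)_i-i\sum_jU_{ij}|\alpha_j|^2\alpha_i-iF_i-\tfrac12\alpha_i, \tag{3}
$$

and $\Phi_u$ denotes its flow. Fix $\tilde R\ge2|\tilde F|$ and set $R=\sqrt N\tilde R$. The ball $\mathcal B=\{|\alpha|\le R\}$ is invariant, and $b$ is Lipschitz on it with a constant independent of $N$. The initial state is any coherent state $|\alpha_0\rangle$ with $\alpha_0\in\mathcal B$, for example the vacuum. Two $N$-independent constants will appear:

$$
g=R^2\max_{ij}|U_{ij}|,\qquad \Lambda=(1+2g)^2 .
$$

We say that the network has **no dark site** if no component of a solution of Eq. (3) vanishes on a time interval.

The dimer has no dark site for any nonzero drive. Indeed, $\alpha_1\equiv0$ forces $J\alpha_2=F_1$, so $\alpha_2$ is a nonzero real constant. The real part of the equation for $\alpha_2$ then gives $\alpha_2=0$, a contradiction. The same argument applies to site 2.

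The entanglement entropy $S_E$ refers to any bipartition of the modes, possibly after a passive linear transformation. It thus covers both the site and the normal-mode entanglement of Ref. [6].

### C. Time-binned records

At the observation time $t$ we keep only a final window of the record, made of two parts.

1. The first part has $K=\lceil2\ln N/\delta_1\rceil$ bins of width $\delta_1$. The count in each bin and cavity is rounded to a multiple of $\ell_1\sqrt N$. This gives a list $\Gamma_1$.
2. The last part, $[t-\tau,t]$, has bins of width $\delta_2$. Its counts are rounded to multiples of $\ell_2\sqrt N$. This gives a list $\Gamma_2$.

The **label** of a run is $\Gamma=(\Gamma_1,\Gamma_2)$, and the window has length $\tau_N=K\delta_1+\tau$. Post-selecting on $\Gamma$ prepares $\hat\rho_\Gamma$, the average of $|\psi\rangle\langle\psi|$ over runs with that label. The overhead is the inverse probability of the label.

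## III. Results

### A. Area law for all parameters

Define a classical amplitude $y_t\in\mathcal B$ by $y_0=\alpha_0$ and

$$
\dot y=-ihy-iF-\tfrac12y\quad\text{between detections},\qquad y_i\to e^{-iU_{ij}}y_i\quad\text{at a detection in cavity } j. \tag{4}
$$

The interaction enters only through one phase kick per detected photon. Let

$$
\hat W=\sum_i(\hat a_i-y_i)^\dagger(\hat a_i-y_i),\qquad s(x)=(1+x)\ln(1+x)-x\ln x .
$$

**Theorem 1.** *For every network (2), every $N$ and every $t$,*

$$
\overline{\langle\hat W\rangle}\le g^2,\qquad \overline{S_E}(t)\le\frac M2\,s\!\left(\frac{g^2}{M}\right). \tag{5}
$$

*Proof.* We have

$$
\mathcal L^\dagger\hat a_i=-i(h\hat a)_i-iF_i-\tfrac12\hat a_i-i\sum_jU_{ij}\hat a_j^\dagger\hat a_j\hat a_i,\qquad
\mathcal L^\dagger\hat n=-\hat n+\sum_i(iF_i^*\hat a_i+{\rm H.c.}).
$$

Insert $\hat W=\hat n-\sum_i(y_i^*\hat a_i+{\rm H.c.})+|y|^2$ into Eq. (1). All terms containing $h$ or $F$ cancel, leaving

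$$
\mathcal G\hat W=-\hat W-\sum_{ij}\Big[\big(e^{iU_{ij}}-1-iU_{ij}\big)\,y_i^*\,\hat a_j^\dagger\hat a_j\hat a_i+{\rm H.c.}\Big]. \tag{6}
$$

The coefficient in parentheses has modulus at most $U_{ij}^2/2$. The Cauchy-Schwarz inequality gives

$$
\sum_{ij}|y_i|\,|\langle\hat a_j^\dagger\hat a_j\hat a_i\rangle|\le R\,\langle\hat n\rangle^{1/2}\langle\hat n(\hat n-1)\rangle^{1/2}.
$$

By Lemma 1, the average of the right-hand side is at most $R^4$. Hence $\frac{d}{dt}\overline{\langle\hat W\rangle}\le-\overline{\langle\hat W\rangle}+g^2$. The initial value is zero, which proves the first bound.

A set of $m$ modes with mean photon number $x$ has entropy at most $m\,s(x/m)$, and displacements do not change the entropy. The two sides of a pure state have equal entropies, so concavity gives $2S_E\le M\,s(\langle\hat W\rangle/M)$. Averaging and using concavity again proves the second bound. ∎

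At the first-order transition of Ref. [6], the interaction is $\tilde U=2$ and the drive per site is $0.373$. Taking $\tilde R=2|\tilde F|$ gives $g\simeq2.23$ and $\overline{S_E}<2.1$ for all $N$ and $t$. The bound is finite on any bounded range of drives. The $\ln N$ growth of the peak reported there must therefore be a finite-size effect. The entanglement cannot diverge at the continuous transitions either.

### B. Polynomial post-selection at all times

**Theorem 2.** *Assume that there is no dark site, and let $0<\epsilon<1$. There are $N$-independent parameters $\delta_1,\delta_2,\ell_1,\ell_2,\tau$ and a size $N_0$ such that the following holds for all $N\ge N_0$ and all $t\ge\tau_N$.*

*(a) Each label defines a pure Gaussian state $|G_\Gamma\rangle$, independent of $t$ and of the initial state, with*

$$
\overline{|\langle G_\Gamma|\psi(t)\rangle|^2}\ge1-\epsilon . \tag{7}
$$

*(b) With probability at least $1-\epsilon$, the label lies in a set of at most $C_\epsilon N^c$ elements. The exponent $c$ does not depend on $\epsilon$.*

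*(c) The entropy of the reduced state of $\hat\rho_\Gamma$ differs from $S_E(\psi)$, on average, by $O\big(\sqrt\epsilon\,\ln(2/\epsilon)\big)$, uniformly in $N$ and $t$.*

The proof is in Appendices B–E. The first part of the window locates the field to within $O(1)$. During the last part, the remaining uncertainty decays at a rate of at least $\kappa/\Lambda$. Neither step involves the Liouvillian gap or the attractors of Eq. (3).

Since ${\rm Tr}\hat\rho_\Gamma^2\ge\langle G_\Gamma|\hat\rho_\Gamma|G_\Gamma\rangle^2$, the post-selected states have average purity at least $1-2\epsilon$. By (b), a fraction at least $1-2\epsilon$ of the runs carry a label of probability at least $\epsilon/(C_\epsilon N^c)$.

The overhead is therefore polynomial at arbitrarily late times. This includes the steady state at the first-order transition, where an overhead exponential in $\tau_{\rm sat}$ would be doubly exponential in $N$. It also includes the symmetry-breaking regime, where the fit $\tau_{\rm sat}\sim\ln^{3.2}N$ of Ref. [6] gave only a quasi-polynomial estimate.

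Forming the label requires no simulation. If the model parameters are known, $\Gamma_1$ can be compressed to a single amplitude, and then $c=M$ (Appendix E). For the dimer this gives an overhead $O(N^2)$.

### C. Bistable regime

In the usual picture of optical bistability, the average state is a mixture of wave packets centred on mean-field fixed points [18]. Under this hypothesis, which concerns only the average state, the overhead does not grow with $N$. Let $Q_t$ be the Husimi function of the average state.

**Theorem 3.** *Assume that there is no dark site. Fix $\epsilon>0$, a radius $B$, and finitely many fixed points $\sqrt N\tilde\alpha^{(k)}$ of Eq. (3). There are $N$-independent $\tau,\delta_2,\ell_2,C$ with the following property for all large $N$ and all $t\ge\tau$.*

*Suppose that $Q_{t-\tau}$ has weight at least $1-\epsilon$ within distance $B$ of these points. Then $\Gamma_2$ alone determines a pure Gaussian state whose average fidelity with $\psi(t)$ is at least $1-4\epsilon$. With probability at least $1-4\epsilon$, $\Gamma_2$ lies in a set of at most $C$ elements.*

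The proof is in Appendix E. The two time scales have different origins. Saturation is slow because the system rarely switches branch. The detectors, however, identify the current branch quickly, because different fixed points have macroscopically different intensities.

### D. Entanglement transitions and dissipative transitions

Reference [6] observed that the two kinds of transition coincide. The next theorem relates them without exchanging the limits of large $N$ and long time.

Let $\mathcal S_\tau(\tilde\alpha)$ be the entanglement of the Gaussian state obtained by integrating the Riccati equation (C2) for a time $\tau$ along the mean-field orbit from $\sqrt N\tilde\alpha$. For $|\tilde\alpha|>\tilde R$, first project radially onto the ball. This function is bounded, continuous and independent of $N$.

**Theorem 4.** *If there is no dark site, there is a constant $C$ such that, for all $\tau>0$,*

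$$
\limsup_{N\to\infty}\ \sup_{t\ge\tau}\left|\overline{S_E}(t)-\int Q_{t-\tau}(\beta)\,\mathcal S_\tau\big(\beta/\sqrt N\big)\,d^{2M}\beta\right|\le Ce^{-\tau/(3\Lambda)} . \tag{8}
$$

The proof is in Appendix E. Suppose that the steady-state distribution of $\beta/\sqrt N$ converges weakly to a measure $\mu$. Then Eq. (8) shows that the steady-state entanglement converges to $\lim_{\tau\to\infty}\int\mathcal S_\tau\,d\mu$.

The function $\mathcal S_\tau$ is also continuous in the model parameters, and $C$ is locally bounded in them. The limiting entanglement can therefore jump only where $\mu$ does. If $\mu$ has weights $p$ and $1-p$ on two fixed points, then

$$
\overline{S_E}\to p\,S_{\rm low}+(1-p)\,S_{\rm high}, \tag{9}
$$

where $S_{\rm low}$ and $S_{\rm high}$ are the limits of $\mathcal S_\tau$ at those points.

## IV. Experimental implementations

Reference [6] proposes cavity-QED and circuit-QED realizations of the dimer. Its cold-atom scheme also generates inter-site interactions, which Eq. (2) includes. The protocol in either platform is:

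1. Count photons during the final window.
2. Measure the modes at time $t$.
3. Group the runs by their labels and reconstruct the state of each group.

Each bin contains up to order $N$ photons, and their arrival times are not needed. The detectors must have unit efficiency and resolve each count to a fixed fraction of the shot noise. Their time resolution need not improve with $N$. The trade-off between resolution and overhead found for the spin protocol of Ref. [7] thus does not arise here.

The theorems reduce the number of runs. They do not shorten the time needed to equilibrate the weight $p$ in Eq. (9). However, $p$ is a property of the average state and needs no post-selection. The values $S_{\rm low}$ and $S_{\rm high}$ can be measured in runs of $N$-independent duration, by starting from a coherent state on each branch and applying Theorems 3 and 4 at $t=\tau$.

## V. Conclusions

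For photon-counted Bose-Hubbard networks with no dark site, direct post-selection has polynomial overhead at all times, with or without bistability. Exponentially slow saturation therefore does not imply a post-selection barrier. The trajectories obey an area law and are asymptotically Gaussian uniformly in time, which supplies the hypothesis behind Refs. [9,10] for these models.

The results have three limitations. They assume ideal detection efficiency. Apart from Theorem 1, they are asymptotic in $N$, and the constants are not optimized. Finally, they do not cover the Tavis-Cummings and superradiance models of Ref. [6], whose mean-field equations do not become linear and damped once the intensities are given. Whether the bistable Tavis-Cummings model also has polynomial overhead remains open.

## Appendix A: Moment bounds

Constants denoted by $C$ may change from line to line. They never depend on $N$, $t$ or $\alpha_0$. For a random variable, $Y=\mathcal O(x)$ means that $\|Y\|_p=\big(\overline{|Y|^p}\big)^{1/p}\le C_px$ for every $p\ge1$.

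**Lemma 1.** *The factorial moments $m_k=\overline{\langle\hat n(\hat n-1)\cdots(\hat n-k+1)\rangle}$ obey $m_k\le R^{2k}$.*

*Proof.* The number-conserving terms of $\hat H$ do not contribute to $\dot m_k$. The loss contributes $-km_k$. By Cauchy-Schwarz, the drive contributes at most $2k|F|\sqrt{m_km_{k-1}}$. If $m_{k-1}\le R^{2k-2}$, then $\dot m_k\le k\sqrt{m_k}\,(R^k-\sqrt{m_k})$. Since $m_k(0)\le R^{2k}$ and $m_0=1$, induction gives the claim. ∎

This argument is standard and can be run first with a photon-number cutoff. See Ref. [19] for similar bounds on a single Kerr mode.

**Lemma 2.** *Let $\beta$ be drawn from the Husimi function of $\psi(t)$. Then $|\beta-y_t|=\mathcal O(1)$. Hence any fixed polynomial in $\hat a-y_t$ and its adjoint has expectation value $\mathcal O(1)$.*

*Proof.* Represent operators by their antinormally ordered symbols $f(\beta,y)$, so that expectation values are ordinary averages over $\beta$. Write $\partial_j=\partial/\partial\beta_j$ and $\bar\partial_j=\partial/\partial\beta_j^*$.

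Left multiplication by $\hat a_j$ and $\hat a_j^\dagger$ acts as $\beta_j$ and $\beta_j^*-\partial_j$. Right multiplication by $\hat a_j^\dagger$ and $\hat a_j$ acts as $\beta_j^*$ and $\beta_j-\bar\partial_j$. With $v$ and $T_j$ from Eq. (4), Eq. (1) becomes, for real $f$,

$$
\begin{aligned}
\mathcal Gf={}&v\cdot\nabla_yf+\sum_j\partial_j\bar\partial_jf+\sum_j(\beta_j^*-\partial_j)(\beta_j-\bar\partial_j)(f\circ T_j-f)\\
&+\Big\{\sum_i\big[b_i(\beta)+ic_i\beta_i\big]\partial_if+\frac i2\sum_{ij}U_{ij}\beta_i\beta_j\partial_i\partial_jf+{\rm c.c.}\Big\},
\end{aligned}
$$

where $c_i=U_{ii}+\sum_jU_{ij}$.

Take $f=w^k$ with $w=|\beta-y|^2$. The drift $v$ and the $U$-independent part of $b$ together give $-kw^k$.

The nonlinear part of $b$ is a sum over $j$ of $|\beta_j|^2$ times the generator of the rotation $\beta_i\to e^{-i\theta U_{ij}}\beta_i$. The map $T_j$ is the same rotation of $y$, at $\theta=1$. Since $w$ is invariant under the joint rotation, this part cancels the first-order Taylor term of $\sum_j|\beta_j|^2(f\circ T_j-f)$.

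Because $|T_jy-y|\le CN^{-1/2}$, the Taylor remainder is at most $C_k|\beta|^2N^{-1}(1+w)^{k-1/2}$. The difference $f\circ T_j-f$ and its $\beta$-derivatives are at most $C_kN^{-1/2}(1+w)^{k-1/2}$, and in the remaining terms they multiply at most one power of $\beta$. All other terms are bounded directly, using $|U_{ij}|\le C/N$. Thus

$$
\mathcal Gw^k\le-kw^k+C_k\Big(1+\frac{|\beta|^2}{N}\Big)(1+w)^{k-1/2}\le-\frac12w^k+C_k'\Big(1+\frac{|\beta|^2}{N}\Big)^{2k},
$$

where the second step is Young's inequality. The last term has bounded average by Lemma 1. The initial moments of $w$ are those of the vacuum, so all moments of $w$ stay bounded. The final claim follows by antinormal ordering and Jensen's inequality. ∎

**Lemma 3.** *For fixed $\tau$ and $0\le u\le\tau$,*

$$
y_{t+u}-\Phi_u(y_t)=\mathcal O(1),\qquad D_j(t+u)-D_j(t)-\int_0^u|\Phi_{u'}(y_t)_j|^2\,du'=\mathcal O(\sqrt N).
$$

*Proof.* Write $dD_j=\langle\hat n_j\rangle dt+d\mathcal M_j$, where $\mathcal M_j$ is a martingale. Lemma 2 gives $\langle\hat n_j\rangle-|y_j|^2=\mathcal O(\sqrt N)$. Equation (4) then reads

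$$
dy_i=\big[b_i(y)+\mathcal O(1)\big]dt+\sum_j\big(e^{-iU_{ij}}-1\big)y_i\,d\mathcal M_j .
$$

We use the Burkholder-Rosenthal (Kunita) inequality [20]. For predictable $\phi$ and $p\ge2$, it states that

$$
\overline{\Big|\int\phi\,d\mathcal M_j\Big|^p}\le C_p\left[\,\overline{\Big(\int|\phi|^2\langle\hat n_j\rangle dt\Big)^{p/2}}+\overline{\int|\phi|^p\langle\hat n_j\rangle dt}\,\right].
$$

The integrand in $dy_i$ is bounded by $CN^{-1/2}$ and the rates are $\mathcal O(N)$, so the martingale term is $\mathcal O(1)$. Grönwall's inequality gives the first claim. The same inequality with $\phi=1$ shows that the increment of $\mathcal M_j$ is $\mathcal O(\sqrt N)$. Together with the first claim, this gives the second. ∎

## Appendix B: The first part of the window

Let $I_j(z)=\int_0^{\delta_1}|\Phi_u(z)_j|^2du$ be the mean-field count in one bin. For a vector of counts $d$, define

$$
\Psi(z;d)_i=\exp\Big(-i\sum_jU_{ij}\big[d_j-I_j(z)\big]\Big)\,\Phi_{\delta_1}(z)_i .
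$$

The map $\Psi(\cdot\,;d)$ preserves $\mathcal B$. Its Lipschitz constant in $d$ is at most $CN^{-1/2}$.

**Contraction.** For $z,y\in\mathcal B$, regard $\Theta=\Psi(z;I(y))-\Phi_{\delta_1}(y)$ as a function of $\delta_1$. At $\delta_1=0$,

$$
\Theta=z-y,\qquad \partial_{\delta_1}\Theta=\Big[-ih-i\,{\rm diag}\Big(\sum_jU_{ij}|y_j|^2\Big)-\tfrac12\Big](z-y).
$$

The matrix in brackets is $-1/2$ plus an anti-Hermitian matrix. After rescaling all amplitudes by $\sqrt N$, the function $\Theta$ is smooth and independent of $N$, and it vanishes for $z=y$. Hence $|\partial^2_{\delta_1}\Theta|\le C|z-y|$ for $\delta_1\le1$. Taylor's theorem gives

$$
|\Theta|\le\big(1-\delta_1/2+C\delta_1^2\big)|z-y|.
$$

We fix $\delta_1$, depending only on the model, so that this factor is at most $1-\delta_1/4$.

**Localization.** Set $\ell_1=1/\epsilon$. In this appendix $y_k$ is the value of $y$ at the start of bin $k$ of the window. Let $d_k$ and $\tilde d_k$ be the exact and rounded counts in that bin. By Lemma 3,

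$$
\zeta_k=|y_{k+1}-\Phi_{\delta_1}(y_k)|+N^{-1/2}|d_k-I(y_k)|=\mathcal O(1).
$$

Any sequence in $\mathcal B$ with $z_{k+1}=\Psi(z_k;\tilde d_k)$ therefore obeys

$$
|z_{k+1}-y_{k+1}|\le(1-\delta_1/4)\,|z_k-y_k|+C(\ell_1+\zeta_k). \tag{B1}
$$

Start from $z_0=0$. Then $z_K$ is a function of $\Gamma_1$ alone. Since $(1-\delta_1/4)^K\le N^{-1/2}$,

$$
z_K-y_K=\mathcal O(\ell_1). \tag{B2}
$$

**Number of labels.** Choose a set of at most $CN^M$ points of $\mathcal B$ that comes within distance 1 of every point of $\mathcal B$. Run the same recursion from the point $z_0'$ of this net closest to $y_0$, and define the integer vectors

$$
\nu_k=\frac{\tilde d_k}{\ell_1\sqrt N}-\left\lfloor\frac{I(z_k')}{\ell_1\sqrt N}\right\rfloor .
$$

The data $(z_0',\nu_0,\dots,\nu_{K-1})$ determine $\Gamma_1$ recursively.

The Lipschitz constant of $I$ is at most $C\sqrt N$, so $|\nu_k|_1\le C\big[1+(\zeta_k+|z_k'-y_k|)/\ell_1\big]$. Summing over $k$ and using Eq. (B1) gives

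$$
\sum_k|\nu_k|_1\le C\Big(K+\epsilon\sum_k\zeta_k\Big).
$$

By Markov's inequality, this is at most $C'K$ with probability at least $1-\epsilon/2$, where $C'$ does not depend on $\epsilon$.

Because $\sum_{\nu\in\mathbb Z^{MK}}2^{-|\nu|_1}=3^{MK}$, at most $3^{MK}2^{C'K}$ integer sequences satisfy this bound. Since $K\le2\ln N/\delta_1+1$, the list $\Gamma_1$ lies in a set of size $CN^c$ with probability at least $1-\epsilon/2$. The exponent $c$ depends only on the model.

## Appendix C: The Riccati equation

Fix $z\in\mathcal B$ and write $\alpha(u)=\Phi_u(z)$ and $\alpha_j=|\alpha_j|e^{i\varphi_j}$. The solution is real analytic. With no dark site, each $\alpha_j$ therefore has finitely many zeros in $[0,\tau]$, and $\varphi_j$ is defined almost everywhere.

Let $\hat r$ be the vector of the $2M$ quadratures of $\hat a-\alpha(u)$, with $[\hat r_a,\hat r_b]=i\Sigma_{ab}$. Define amplitude and phase quadratures by

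$$
e^{-i\varphi_j}(\hat a_j-\alpha_j)=\frac{\hat x_j+i\hat p_j}{\sqrt2},\qquad \hat x=\mathsf X\hat r,\quad\hat p=\mathsf Y\hat r .
$$

The matrices $\Pi=\mathsf X^T\mathsf X$ and $\Pi'=\mathsf Y^T\mathsf Y$ are complementary orthogonal projectors, and $\Sigma^T\Pi\Sigma=\Pi'$.

The linearization of Eq. (3) about $\alpha(u)$ is

$$
A=A_0-\tfrac12-2\,\mathsf Y^TV\mathsf X,\qquad V_{ij}=U_{ij}|\alpha_i||\alpha_j|,\qquad\|V\|\le g. \tag{C1}
$$

Here $A_0$ is the antisymmetric real form of $-i\big[h+{\rm diag}(\sum_jU_{ij}|\alpha_j|^2)\big]$.

Let $\tilde A=A+\Pi$. This is the sum of a rotation $A_0$, a shear $-2\mathsf Y^TV\mathsf X$, and a squeezing term $(\Pi-\Pi')/2$. All three generate canonical transformations, so $\tilde A\Sigma+\Sigma\tilde A^T=0$.

Define $P(u)$ by $P(0)=1$ and

$$
\dot P=AP+PA^T+1-(P-1)\Pi(P-1)=\tilde AP+P\tilde A^T+\Pi'-P\Pi P. \tag{C2}
$$

This is the Kalman equation for homodyne detection of $\hat x$ [16,17], with covariance matrix $P/2$. It is the covariance equation of Ref. [10] written in real form. We need bounds that are uniform over all orbits.

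**Lemma 4.** *The matrix $P$ is symplectic and $\Lambda^{-1}\le P\le\Lambda$. If $\dot\lambda=-(\tilde A-P\Pi)^T\lambda$, then*

$$
\frac d{du}\,\lambda^TP\lambda=|\mathsf Y\lambda|^2+|\mathsf XP\lambda|^2\ \ge\ \frac{\lambda^TP\lambda}{\Lambda}. \tag{C3}
$$

*Proof.* The matrix $P_*=\Sigma^TP\Sigma$ obeys $\dot P_*=-\tilde A^TP_*-P_*\tilde A+\Pi-P_*\Pi'P_*$. Therefore $E=P_*P-1$ obeys

$$
\dot E=[E,\tilde A^T]-E\Pi P-P_*\Pi'E,\qquad E(0)=0 .
$$

So $E=0$, and $P$ is symplectic. In particular $P$ is invertible and stays positive.

For the upper bound, set $\mathsf K=-2\mathsf Y^TV$, so that $A-\mathsf K\mathsf X=A_0-\tfrac12$. Add the positive matrix $[\mathsf K-(P-1)\mathsf X^T][\mathsf K-(P-1)\mathsf X^T]^T$ to the first form of Eq. (C2). This gives

$$
\dot P\le[A_0,P]-P+(1+\mathsf K\mathsf X)(1+\mathsf K\mathsf X)^T\le[A_0,P]-P+\Lambda .
$$

Since $A_0$ generates rotations, $P\le\Lambda$. The eigenvalues of $P$ come in reciprocal pairs, so $P\ge\Lambda^{-1}$. These bounds also give global existence.

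The equality in Eq. (C3) follows from the second form of Eq. (C2). For the inequality, stack $\mathsf YP^{-1/2}$ and $\mathsf XP^{1/2}$ into a square matrix $\mathsf T$. Since $\mathsf Y\mathsf X^T=0$,

$$
\mathsf T\mathsf T^T={\rm diag}\big(\mathsf YP^{-1}\mathsf Y^T,\ \mathsf XP\mathsf X^T\big)\ge\Lambda^{-1}.
$$

Hence $\mathsf T^T\mathsf T\ge\Lambda^{-1}$. Applying this to the vector $P^{1/2}\lambda$ proves the claim. ∎

When $z$ or the model parameters vary continuously, so do the coefficients of Eq. (C2), for almost every $u$. By dominated convergence $P(\tau)$ is continuous, and so is $\mathcal S_\tau$.

At a fixed point, compare $P$ with a time-shifted copy of itself. The difference of two solutions obeys

$$
\frac d{du}(P_1-P_2)=(\tilde A-P_1\Pi)(P_1-P_2)+(P_1-P_2)(\tilde A-P_2\Pi)^T .
$$

Both propagators decay exponentially by Eq. (C3). Thus $P(\tau)$ converges as $\tau\to\infty$, which defines the entropies in Eq. (9).

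## Appendix D: The last part of the window

For a pure Gaussian state $G$, let $\hat n_G$ be the total number operator of the modes whose vacuum is $G$. Then $1-|G\rangle\langle G|\le\hat n_G$.

**Proposition.** *Assume that there is no dark site. Let $z\in\mathcal B$ depend on the record up to time $t-\tau$, with $\|z-y_{t-\tau}\|_p\le B_p$ for all $p$. Given $\epsilon'>0$, one can choose $\delta_2$, $\ell_2$ and $N_0$, depending only on $\epsilon'$, $\tau$, the $B_p$ and the model, such that the following holds. For $N\ge N_0$ there is a pure Gaussian state $G(z,\Gamma_2)$, with covariance $P(\tau)/2$, for which at time $t$*

$$
\overline{\langle\hat n_G\rangle}\le M\big(M+4g^2+4B_2^2\big)\,e^{-\tau/\Lambda}+\epsilon' . \tag{D1}
$$

*Proof.* Measure the time $u$ from $t-\tau$ and use the notation of Appendix C, with $\tilde\alpha=\alpha/\sqrt N$. Constants may now depend on $\tau$ and the $B_p$.

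By Lemma 3 and the Lipschitz property of the flow, $\alpha(u)-y_{t-\tau+u}=\mathcal O(1)$. By Lemma 2, every fixed polynomial in $\hat r$ then has expectation value $\mathcal O(1)$. At $u=0$, Theorem 1 gives

$$
\overline{\langle\hat r\cdot\hat r\rangle}\le M+4g^2+4B_2^2 . \tag{D2}
$$

*Step 1: the ideal weights.* Let $\lambda(u)$ solve the equation of Lemma 4, with $\lambda(\tau)$ equal to a column of $P(\tau)^{-1/2}$. Then $\lambda^TP\lambda=1$ at $u=\tau$. Equation (C3) gives $|\lambda(u)|^2\le\Lambda$ and $|\lambda(0)|^2\le e^{-\tau/\Lambda}$.

Set $k=\mathsf X(P-1)\lambda$. Direct substitution gives

$$
\dot\lambda+A^T\lambda=\mathsf X^Tk,\qquad|\lambda+\mathsf X^Tk|^2=\frac d{du}\lambda^TP\lambda . \tag{D3}
$$

*Step 2: binned weights.* For $\eta>0$, consider the function

$$
\frac{|\tilde\alpha_j|\,k_j}{\sqrt2\,(|\tilde\alpha_j|^2+\eta)} .
$$

Its numerator is bilinear in $\tilde\alpha_j$ and $(P-1)\lambda$. The function is therefore bounded and Lipschitz in $u$, uniformly in $z$.

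Let $\chi_j(u)$ be the step function obtained by freezing it at the start of each bin. The error $q_j=\sqrt2\,|\tilde\alpha_j|\chi_j-k_j$ satisfies

$$
|q_j|\le\frac{C\eta}{|\tilde\alpha_j|^2+\eta}+C_\eta\delta_2 .
$$

The integral of $\eta/(|\tilde\alpha_j|^2+\eta)$ over $[0,\tau]$ is continuous in $z/\sqrt N$ on a compact ball. It decreases to zero as $\eta\to0$, because $\tilde\alpha_j$ has finitely many zeros. By Dini's theorem the convergence is uniform in $z$.

Choosing $\eta$ and then $\delta_2$ small, we can therefore keep $q$ bounded and make $\int_0^\tau|q|^4du$ arbitrarily small, uniformly in $z$.

*Step 3: the estimation error.* Define the Hermitian operator

$$
\hat O(u)=\lambda(u)\cdot\hat r-\frac1{\sqrt N}\sum_j\int_0^u\chi_j\,\big(dD_j-|\alpha_j|^2du'\big).
$$

Expand Eq. (1) about $\alpha(u)$, using $\hat n_j-|\alpha_j|^2=\sqrt2\,|\alpha_j|\hat x_j+(\hat a_j-\alpha_j)^\dagger(\hat a_j-\alpha_j)$ and the first identity in Eq. (D3). The result is

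$$
\mathcal G\hat O=-q\cdot\hat x+N^{-1/2}\hat{\mathcal R},
$$

where $\hat{\mathcal R}$ is a polynomial in $\hat r$ of degree at most three with bounded coefficients.

Equation (1) also gives the exact identity

$$
\mathcal G(\hat O^2)=\{\hat O,\mathcal G\hat O\}+\sum_j\hat B_j^\dagger\hat B_j,\qquad\hat B_j=[\hat a_j,\hat O]+\frac{\chi_j}{\sqrt N}\,\hat a_j .
$$

Setting $\hat a_j=\alpha_j+(\hat a_j-\alpha_j)$ in $\hat B_j$, we find

$$
\sum_j\hat B_j^\dagger\hat B_j=\tfrac12\big|\lambda+\mathsf X^T(k+q)\big|^2+N^{-1/2}\hat{\mathcal R}',
$$

where $\hat{\mathcal R}'$ is another such polynomial.

Let $o(u)=\overline{\langle\hat O^2\rangle}$. The Cauchy-Schwarz inequality and the second identity in Eq. (D3) give

$$
\dot o\le\tfrac12\frac d{du}\overline{\lambda^TP\lambda}+\omega(u)\big(1+\sqrt o\,\big),\qquad
\omega=C\big(\overline{|q|^4}\big)^{1/4}+C_\eta N^{-1/2}.
$$

By Step 2, $\int_0^\tau\omega\,du$ is as small as we wish once $N$ is large. The first term on the right is nonnegative and integrates to at most $1/2$. It follows that $o$ stays bounded, and then that

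$$
o(\tau)\le o(0)+\tfrac12+C\int_0^\tau\omega\,du,\qquad o(0)\le e^{-\tau/\Lambda}\,\overline{\langle\hat r\cdot\hat r\rangle}\big|_{u=0}. \tag{D4}
$$

*Step 4: the Gaussian state.* Carry out this construction for each of the $2M$ columns of $P(\tau)^{-1/2}$. That matrix is symplectic, so the resulting operators $\hat O_a(\tau)$ are displaced canonical quadratures. Their vacuum is a pure Gaussian state $G$ with covariance $P(\tau)/2$, and

$$
\hat n_G=\tfrac12\sum_a\hat O_a(\tau)^2-\tfrac M2 .
$$

Summing Eq. (D4) over $a$, the constant terms cancel $M/2$. With Eq. (D2), this gives Eq. (D1) for unrounded counts.

Since the $\chi_j$ are step functions, $G$ depends only on $z$ and the bin counts. Rounding the counts shifts each $\hat O_a$ by at most $C_{\eta,\delta_2}\ell_2$. Choosing $\ell_2$ small completes the proof. ∎

## Appendix E: Proofs of Theorems 2–4

**Entropy continuity.** We use Lemma 15 of Winter [21]. If two states of $m$ modes have mean photon number at most $\mathcal E$ and trace distance $x=\frac12\|\rho-\sigma\|_1$, then their entropies differ by at most

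$$
2xm\,s\big(\mathcal E/(mx)\big)+h_2(x),
$$

where $h_2$ is the binary entropy. This bound is jointly concave in $(x,\mathcal E)$.

Suppose that $\overline{\langle\hat n_G\rangle}\le\epsilon<1$. The trace distance between $\psi$ and $G$ then has mean at most $\sqrt\epsilon$. Because $P\le\Lambda$, both states have photon number at most $\Lambda(\langle\hat n_G\rangle+M/2)$ relative to the centre of $G$. Applying Winter's bound to the reduced states and averaging gives

$$
\overline{|S_E(\psi)-S_E(G)|}\le C\sqrt\epsilon\,\ln(2/\epsilon). \tag{E1}
$$

**Proof of Theorem 2.** Apply the Proposition with $z=z_K$ from Appendix B. By Eq. (B2) we may take $B_p=C_p/\epsilon$. Choose $\tau$ so that the first term in Eq. (D1) is at most $\epsilon/2$, and take $\epsilon'=\epsilon/2$. Then $\overline{\langle\hat n_G\rangle}\le\epsilon$, which proves (a).

For (b), Appendix B bounds the number of typical lists $\Gamma_1$. The list $\Gamma_1$ fixes the orbit $\alpha(u)$. By Lemma 3 and Eq. (B2), each count in the last part differs from the bin integral of $|\alpha_j|^2$ by $\mathcal O(\sqrt N)$. The number of these counts is independent of $N$. By Chebyshev's inequality, outside an event of probability $\epsilon/2$, $\Gamma_2$ lies in a set determined by $\Gamma_1$ whose size is independent of $N$. This proves (b).

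For (c), note that $G$ depends only on $\Gamma$, so the average of ${\rm Tr}(\hat\rho_\Gamma\hat n_G)$ is also at most $\epsilon$. Equation (E1) therefore holds with $\hat\rho_\Gamma$ in place of $\psi$. The triangle inequality proves (c). ∎

Replacing $z_K$ by the nearest point of the net in Appendix B increases each $B_p$ by at most 1. The proof therefore also applies when $\Gamma_1$ is replaced by this point, which takes at most $CN^M$ values. This is the compressed label with $c=M$.

**Proof of Theorem 3.** By Lemma 2 and Markov's inequality, there is a constant $B'$, depending on $B$ and $\epsilon$, such that $y_{t-\tau}$ lies within $B'$ of one of the fixed points with probability at least $1-2\epsilon$. On this event let $z$ be that fixed point. Otherwise let $z=y_{t-\tau}$. The Proposition applies with $B_p=B'$, and we choose its parameters so that the average infidelity is at most $\epsilon$.

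Distinct fixed points have distinct intensity vectors $(|\alpha_j|^2)_j$. Indeed, at given intensities the equation $b(\alpha)=0$ is linear in $\alpha$. Its matrix is $-1/2$ plus an anti-Hermitian matrix, and is therefore invertible.

The intensity vectors thus differ by order $N$. On the event above, the total counts in the window are $\tau|z_j|^2+\mathcal O(\sqrt N)$. Hence $\Gamma_2$ identifies $z$, except with a probability that vanishes as $N\to\infty$. The total loss of fidelity is at most $3\epsilon+o(1)$. The bound on the number of labels follows from Chebyshev's inequality as before. ∎

**Proof of Theorem 4.** Apply the Proposition with $z=y_{t-\tau}$, so that $B_p=0$ and $S_E(G)=\mathcal S_\tau(y_{t-\tau}/\sqrt N)$. Insert Eq. (D1) into Eq. (E1), and let $N\to\infty$ and then $\epsilon'\to0$. The resulting error is at most $Ce^{-\tau/(3\Lambda)}$, uniformly in $t$. For the bounded range of $\tau$ in which Eq. (D1) exceeds 1, the same bound follows from Theorem 1 by enlarging $C$.

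By Lemma 2 and the uniform continuity of $\mathcal S_\tau$, we may replace $y_{t-\tau}$ by the Husimi variable $\beta$ with an error that vanishes as $N\to\infty$, uniformly in $t$. After averaging over trajectories, $\beta$ has distribution $Q_{t-\tau}$. ∎

## References

[1] Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B **98**, 205136 (2018).

[2] B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X **9**, 031009 (2019).

[3] S. J. Garratt and E. Altman, PRX Quantum **5**, 030311 (2024).

[4] M. McGinley, PRX Quantum **5**, 020347 (2024).

[5] G. Passarelli, X. Turkeshi, A. Russomanno, P. Lucignano, M. Schirò, and R. Fazio, Phys. Rev. Lett. **132**, 163401 (2024).

[6] A. Delmonte, Z. Li, G. Passarelli, E. Y. Song, D. Barberena, A. M. Rey, and R. Fazio, *Measurement-induced phase transitions in monitored infinite-range interacting systems*, arXiv:2410.05394.

[7] T. Islam and F. Iemini, arXiv:2607.01332.

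[8] D. Barberena and M. P. A. Fisher, Phys. Rev. B **111**, 184313 (2025).

[9] Z. Li, A. Delmonte, X. Turkeshi, and R. Fazio, arXiv:2405.12124.

[10] Z. Li, A. Delmonte, and R. Fazio, arXiv:2506.18624.

[11] A. J. Krener and A. Isidori, Syst. Control Lett. **3**, 47 (1983).

[12] K. Jacobs, *Topics in Quantum Measurement and Quantum Noise*, arXiv:quant-ph/9810015, Sec. 3.3.2.

[13] H. M. Wiseman and L. K. Thomsen, Phys. Rev. Lett. **86**, 1143 (2001).

[14] J. Emerson, arXiv:2607.26093.

[15] R. Schack, T. A. Brun, and I. C. Percival, J. Phys. A **28**, 5401 (1995).

[16] R. E. Kalman and R. S. Bucy, J. Basic Eng. **83**, 95 (1961).

[17] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2009).

[18] W. Casteels, R. Fazio, and C. Ciuti, Phys. Rev. A **95**, 012128 (2017).

[19] E.-J. Kuo, A. Motamedi, M. Hafezi, and S. Mehraban, arXiv:2611.25519.

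[20] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed. (Cambridge University Press, 2009), Sec. 4.4.

[21] A. Winter, Commun. Math. Phys. **347**, 291 (2016).
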